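# Non-semisimple maximal subalgebras of the Lie algebras of type $E$ in characteristic three

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the maximal subalgebras with non-zero nilradical in the Lie algebras of types $E_6$, $E_7$ and $E_8$ over an algebraically closed field of characteristic three. Apart from the parabolic subalgebras, there is one conjugacy class in $E_6$, one in $E_7$ and five in $E_8$. Four of these seven classes were found by Purslow. The other three, of dimensions $33$, $45$ and $85$, are new. It follows that $E_7$ has exactly nine, and $E_8$ exactly fifteen, classes of non-semisimple maximal subalgebras.

## 1 Introduction

By Morozov's theorem, a maximal subalgebra of a complex simple Lie algebra is semisimple or parabolic. Premet [Pre] extended this to very good characteristic. Building on [HS], Premet and Stewart [PS] then classified the maximal subalgebras of the exceptional Lie algebras in good characteristic.

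In bad characteristic Morozov's theorem fails. Premet gave counterexamples and raised the problem of finding all such subalgebras. Purslow [Pur] constructed many more, four of them in type $E$ in characteristic three. We determine all counterexamples with non-zero nilradical in that setting. Premet's proof depends on the classification of simple Lie algebras, which is not available in characteristic three. We study the generic elements of an abelian ideal instead.

### 1.1 Notation

The field $\Bbbk$ is algebraically closed of characteristic three, $G$ is simply connected of type $E_n$ with $n\in\{6,7,8\}$, and $\mathfrak g=\operatorname{Lie}(G)$. We use the standard chain $F\subset E_6\subset E_7\subset E_8$, where $F$ has type $F_4$ and Lie algebra $\mathfrak f$. The scalar product on cocharacters, and the non-degenerate invariant form on $\operatorname{Lie}(E_8)$, give coroots square $2$.

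We write $\mathfrak c(X)$ and $N_{\mathfrak g}(X)$ for the centraliser and normaliser of $X$ in $\mathfrak g$, and $\mathfrak g_z=\mathfrak c(z)$. The groups $G_z$ and $N_G(X)$ are reduced. The *nilradical* $\operatorname{nil}(M)$ is the largest ideal of $M$ consisting of nilpotent elements. An element $z$ is *cube-zero* if $z^{[3]}=0$. For Cartan type algebras we follow [SF].

Two standard facts replace the exponential map.

**(U1)** Let $\nu$ be a cocharacter with weights at most $5$ on $\mathfrak g$. The unipotent group with Lie algebra $\mathfrak g(\nu,\ge2)$ has class at most two. For $z\in\mathfrak g(\nu,\ge2)$ it contains a unique element $\exp z$ acting as $1+\operatorname{ad}z+\frac12(\operatorname{ad}z)^2$ plus terms of degree at least $6$. If $X\subseteq\mathfrak g(\nu,\ge2)$ is abelian, then $\exp X$ is a connected group with Lie algebra $X$.

**(U2)** Let $U$ be a smooth subgroup normalised and contracted by a cocharacter. As a variety, $U$ is equivariantly isomorphic to $\operatorname{Lie}(U)$. So for $\xi\in\operatorname{Lie}(U)$ of degree $j$, some element of $U$ acts as $1+\operatorname{ad}\xi$ plus terms of degree greater than $j$.

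### 1.2 Nilpotent orbits

Let $X\ne0$ be a subspace of the nilradical of a parabolic subalgebra. A shortest rational cocharacter $\lambda$ with $X\subseteq\mathfrak g(\lambda,\ge2)$ is *optimal* for $X$. Its parabolic subgroup depends only on $X$, and each maximal torus of that subgroup contains an optimal cocharacter [Kem].

For nilpotent $z\neq0$, let $\tau_z$ be optimal for $\Bbbk z$, with parabolic subgroup $P(z)$ and $\mathfrak p(z)=\operatorname{Lie}(P(z))$. Put $\|z\|=(\tau_z,\tau_z)$ and $\|0\|=0$. The sets $\{\|z\|\le c\}$ are closed [Hes]. Hence, for any cocharacter, the highest and lowest components of $z$ have norm at most $\|z\|$. The component of $\tau_z$-degree $2$ has norm exactly $\|z\|$ [RR]. We call $z$ *small* if $\|z\|<18$.

We take the following from [UGA], [Ste], [CP] and [Pur, §1.3 and §§4.3–4.7].

- The cube-zero orbits have labels ${A_2}^a+{A_1}^b$ and norms $8a+2b$. All are small except ${A_2}^2+A_1$, called *type I*, and ${A_2}^2+{A_1}^2$ in $E_8$, called *type II*. The elements of type I in $\mathfrak f$ form one $F$-orbit.
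- A small cube-zero element $z\ne0$ has smooth centraliser in $E_8$, so $\mathfrak g_z\subseteq\mathfrak p(z)$.
- If $z$ has type I or II, we choose $\tau_z$ so that $z$ is homogeneous. Its weights are at most $5$, and $\mathfrak g_z=\mathfrak g_z(-1)\oplus\mathfrak g_z(\ge0)$. Here $\mathfrak g_z(\ge0)=\operatorname{Lie}(G_z)+\mathfrak z(\mathfrak g)$, and $\mathfrak g_z(-1)$ has dimension $2$ or $4$ respectively.

Optimal cocharacters were applied to nilpotent subalgebras in [LMT] and [Pre]. We need the following version of that idea.

**Lemma 1.1.**

(a) *Let $\lambda$ be optimal for $X$, and let $\bar X$ be the projection of $X$ to $\mathfrak g(\lambda,2)$. If $y\neq0$ is homogeneous of negative $\lambda$-degree, then $\bar X\not\subseteq\mathfrak p(y)$.*

(b) *If $z$ has type I or II and $0\ne y\in\mathfrak g_z(-1)$, then $y$ is cube-zero, $z\notin\mathfrak p(y)$, and $y$ is not small.*

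(c) *A small element commuting with a cube-zero element $z\ne0$ lies in $\mathfrak p(z)$.*

*Proof.* (a) As $\lambda$ stabilises $\Bbbk y$, we may take $\lambda$ and $\tau_y$ in one maximal torus. The shortest vector of a polyhedron is a non-negative combination of the linear forms whose constraints it attains. So $\tau_y$ is such a combination of roots occurring in $y$, giving $(\lambda,\tau_y)<0$. Likewise $\lambda$ is such a combination of roots occurring in $\bar X$. One of these roots is therefore negative on $\tau_y$.

(b) We have $y^{[3]}\in\mathfrak g_z(-3)=0$, and $z\in\mathfrak g_y\setminus\mathfrak p(y)$ by (a).

(c) Otherwise $z$ has type I or II, and the lowest component of the element contradicts (b). ∎

**Proposition 1.2.** *If $X\ne0$ is spanned by commuting small cube-zero elements, then $N_{\mathfrak g}(X)$ lies in a proper parabolic subalgebra.*

*Proof.* Let $Q$ be a parabolic subgroup minimal subject to $X\subseteq\operatorname{Lie}(Q)$. For each spanning element $z\ne0$ we have $X\subseteq\mathfrak p(z)$. So the parabolic subgroup $(Q\cap P(z))R_u(Q)$ equals $Q$, and $z\in\operatorname{Lie}(R_u(Q))$. Thus $X$ has an optimal cocharacter $\lambda$.

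Suppose some element of $N_{\mathfrak g}(X)$ has lowest component $y$ of negative degree. Then $[y,\bar X]=0$. Replace $y$ by its last non-zero iterated $[3]$-power. As $\bar X$ is spanned by small elements, parts (a) and (c) of Lemma 1.1 contradict each other. ∎

### 1.3 Overview of results

**Theorem 1** (see Sections 4 and 6). *Let $G$ be a simply connected algebraic group of type $E_6$, $E_7$ or $E_8$ over an algebraically closed field of characteristic three, with Lie algebra $\mathfrak g$. Up to conjugacy by $G$, the maximal subalgebras $M$ with $\operatorname{nil}(M)\ne0$ are the maximal parabolic subalgebras and the following.*

| $G$ | $M$ | $\dim M$ | $\dim\operatorname{rad}M$ | $M/\operatorname{rad}M$ |
|---|---|---|---|---|
| $E_6$ | $\mathfrak w$ | 35 | 17 | $W(2;\underline1)$ |
| $E_7$ | $\mathfrak w$ | 53 | 8 | $(\mathfrak{sl}(2)\otimes\mathcal O(2;\underline1))\rtimes W(2;\underline1)$ |
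| $E_8$ | $\mathfrak w$ | 96 | 8 | has socle $\mathfrak{psl}(3)\otimes\mathcal O(2;\underline1)$ |
| $E_8$ | $M_0$ | 85 | 1 | has socle $H(4;\underline1)^{(2)}$ |
| $E_8$ | $M_1$ | 45 | 12 | $(\mathfrak{sp}(4)\otimes\mathcal O(1;1))\rtimes W(1;1)$ |
| $E_8$ | $M_2$ | 85 | 28 | $(W(2;\underline1)\otimes\mathcal O(1;1))\rtimes W(1;1)$ |
| $E_8$ | $M_3$ | 33 | 2 | has socle $H(2;(2,1))^{(2)}$ |

The subalgebras $\mathfrak w$ and $M_0$ are Purslow's, while $M_1$, $M_2$ and $M_3$ are new.

**Theorem 2** (see Section 6). *In types $E_7$ and $E_8$ the only further non-semisimple maximal subalgebras are the regular ones of type $A_2+A_5$ in $E_7$, and of types $A_8$ and $A_2+E_6$ in $E_8$. Thus there are nine and fifteen classes respectively.*

In type $E_6$ every maximal subalgebra contains the centre, and we do not treat those with zero nilradical. Several quoted facts were obtained by computer in their sources. No further machine calculation is used.

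## 2 The nilpotent orbit $\mathcal O({A_2}^2+A_1)$

Let $e=e_{\alpha_1}+e_{\alpha_2}+e_{\alpha_3}+e_{\alpha_5}+e_{\alpha_6}\in\mathfrak f$, and grade $\mathfrak g$ by $\tau=\tau_e$. Put $\mathcal O=\Bbbk[t_1,t_2]/(t_1^3,t_2^3)$ with $\deg t_i=1$. Let $\mathfrak m$ be its maximal ideal and $\mathcal O_1$ the subalgebra generated by $t_1$.

For $n=7,8$ the group $\Gamma=C_G(F)^\circ$ has type $A_1$, $G_2$ respectively. Put $\hat{\mathfrak s}=\operatorname{Lie}(\Gamma)$, and let $\mathfrak s$ be its minimal ideal, $\mathfrak{sl}(2)$ or $\mathfrak{psl}(3)$. It has a non-degenerate invariant form satisfying $[a,[a,b]]=\langle a,a\rangle b-\langle a,b\rangle a$, and $\Gamma$ is transitive on its non-zero isotropic vectors. For $n=6$ put $\hat{\mathfrak s}=\mathfrak s=\mathfrak z(\mathfrak g)=\Bbbk h_0$. This is a Cartan subalgebra of the above $\mathfrak{sl}(2)$.

By [Pur, §§4.3–4.6 and Appendix B], there is an $8$-dimensional abelian subalgebra $R\subseteq\mathfrak f(\ge2)$ containing $e$ with the following properties.

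- $R=\operatorname{rad}\mathfrak g_e$ if $n\geq7$. If $n=6$, it is the derived algebra of $\operatorname{rad}\mathfrak g_e$.
- $\mathfrak w=N_{\mathfrak g}(R)$ is maximal in $\mathfrak g$ and contains $\mathfrak g_e$ with codimension $8$.
- $\mathfrak w_F=\mathfrak w\cap\mathfrak f$ is irreducible on $R$, and $\mathfrak w_F/R\cong\operatorname{Der}\mathcal O$.
- $\mathfrak w=\mathfrak w_F+I+\hat{\mathfrak s}$, where $I$ is an ideal with $I/R\cong\mathfrak s\otimes\mathcal O$. If $n=6$, then $I=\operatorname{rad}\mathfrak g_e$.

Put $\mathfrak k=\mathfrak c(R)=I+\hat{\mathfrak s}$ and $\mathfrak w'=\mathfrak w_F+I$. For any $z$ of type I, the corresponding objects are written $R_z$, $I_z$, $\mathfrak k_z$, $\mathfrak w'_z$, $\mathcal O_z$. The space $\mathfrak w(-1)=\mathfrak f_e(-1)$ has basis $\partial_1,\partial_2$, and its non-zero elements have type I by Lemma 1.1(b).

As $H^1(\Gamma,\mathfrak s)=0$, we have $I=R\oplus(\mathfrak s\otimes\mathcal O)$ as a module for $\Gamma$ and $\mathfrak w_F$. The case $n=6$ follows by restriction. The $R$-component of $[af,bg]$ has the form $\langle a,b\rangle c(f,g)$, for $a,b\in\mathfrak s$ and $f,g\in\mathcal O$. By the Jacobi identity $c$ factors through $\Omega^1/d\mathcal O$, as in [Kas]. It is non-zero because $I$ is non-abelian for $n=6$. Closed forms modulo exact forms are a trivial module, so $c$ identifies $R$ with $d\Omega^1$. Thus we may take $e=dt_1\wedge dt_2$ and

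$$[af,bg]=[a,b]fg+\langle a,b\rangle\,df\wedge dg. \tag{1}$$

For $n=8$, the long root subgroup $A_2$ of $\Gamma$ centralises $E_6$. So an element of type I in $\mathfrak f$ plus a long root element of $\hat{\mathfrak s}$ has type II.

**Lemma 2.1.**

(a) *If $z\in R$ is not small, then $z$ has type I and $R_z=R$. The group $N_G(R)\cap R_u(P(e))$ has Lie algebra $\mathfrak w(>0)$, and $N_F(R)$ induces every automorphism of $\mathcal O$.*

(b) *The group $\exp R$ centralises $\mathfrak k$ and is transitive on the cube-zero elements of $\partial_2+R$.*

(c) *A cube-zero element of $\mathfrak w'\setminus\mathfrak p(e)$ is $N_G(R)$-conjugate to $\partial_2$. Two such elements that commute and are independent modulo $\mathfrak p(e)$ can be conjugated simultaneously into $\partial_1+R$ and $\partial_2+R$.*

(d) *An element of type I in $\mathfrak w\setminus\mathfrak p(e)$ lies in $\mathfrak w'$.*

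*Proof.* (a) The elements of $R(\ge3)$ are small. Any $z\in e+R(\ge3)$ is cube-zero of norm $18$, so $\tau$ is optimal for it and $z=ue$ with $u\in R_u(P(e))$. As $\dim[\mathfrak w,z]\le8$, we get $\mathfrak g_z\subseteq\mathfrak w$. Taking radicals in $E_8$ gives $R=R_z=uR$.

Our group therefore has dimension at least $\dim\mathfrak g_e(>0)+7=\dim\mathfrak w(>0)$. The same holds in $F$. Now use (U2), together with $\tau$ and the subgroup $\mathrm{SL}_2$ of $F_e$.

(b) The first claim follows from (U1). For $\rho\in R$ we have $(\partial_2+\rho)^{[3]}=\partial_2^2\rho$, so the cube-zero elements form an affine space of dimension $6$. It is stable under $\exp R$, since $\mathfrak g(5)\subseteq R$. The Lie algebra of the stabiliser of $\partial_2$ lies in $\mathcal O_1e\cap\mathfrak p(\partial_2)$, which omits $e$ by Lemma 1.1(b). So the orbit has dimension at least $6$, and orbits of unipotent groups on affine varieties are closed.

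(c) First make the components of degree $-1$ equal to the $\partial_i$. Suppose the first further components modulo $R$ are $a_i$, of degree $j\ge0$. The hypotheses give $\partial_i^2a_i=0$ and, for a pair, $\partial_1a_2=\partial_2a_1$ in $\mathfrak w'/R$. This module is free over $\Bbbk[\partial_1,\partial_2]/(\partial_1^3,\partial_2^3)$, so $a_i=\partial_i\xi$ for some $\xi$ of degree $j+1$. Remove the $a_i$ by (U2) and continue. For a single element, finish with (b).

(d) Otherwise $n=8$, and the element has non-zero nilpotent image in $\hat{\mathfrak s}/\mathfrak s$. This quotient is $\mathfrak s$ twisted by the special isogeny of $\Gamma$. So we may take the image to be that of a long root vector $e_\gamma$. The lowest component for $2\tau-\gamma^\vee$ is then $\partial+e_\gamma$ with $0\ne\partial\in\mathfrak w(-1)$. This has type II, a contradiction. ∎

## 3 The nilpotent orbit $\mathcal O({A_2}^2+{A_1}^2)$

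Let $n=8$ and let $x$ have type II. Let $\mathcal P=\Bbbk[q_1,q_2,p_1,p_2]/(q_i^3,p_i^3)$, with its standard Poisson bracket and symplectic form $\omega$. Let $\mathcal P'$ be the span of all monomials except the top one. Symplectic vector fields map $\mathcal P$ into $\mathcal P'$.

By [Pur, §4.7], $M_0=N_{\mathfrak g}(\Bbbk x)$ is maximal, and

$$\mathfrak g_x/\Bbbk x\cong\mathcal P'/\Bbbk\ \oplus\ \big\langle q_1^{(3)},q_2^{(3)},p_1^{(3)},p_2^{(3)}\big\rangle\subset H(4;\underline1).$$

Vector fields are denoted here by their Hamiltonians, and a Hamiltonian of degree $j+2$ has $\tau_x$-degree $j$. The algebra $\mathcal P'/\Bbbk=H(4;\underline1)^{(2)}$ is simple of dimension $79$. The subgroup $\mathrm{Sp}_4$ of $G_x$ acts naturally on $V=\mathfrak g_x(-1)$.

As $x$ is regular in a Levi subalgebra, it lies in a homogeneous $\mathfrak{sl}(2)$-triple $(x,h_x,x_-)$ with $h_x=d\tau_x(1)$. Both $(h_x,h_x)=20$ and $(x,x_-)=10$ are non-zero in $\Bbbk$. Fix a long root vector $y=e_\gamma$ of $\hat{\mathfrak s}$.

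**Lemma 3.1.**

(a) *We have $(\operatorname{ad}x)^2\mathfrak g=\mathfrak h\oplus\Bbbk x$ for an ideal $\mathfrak h\cong\mathcal P'/\Bbbk$ of $\mathfrak g_x$. The Jordan type of $\operatorname{ad}x$ is $3^{80}2^4$.*

(b) *If $z\in[\mathfrak g_x,z]$, then $z$ does not have type II.*

(c) *The algebra $\mathfrak g_x/\mathfrak h$ is Heisenberg, and $q_1^2p_1^2\in\mathfrak h$ has type I.*

*Proof.* (a) Put $\mathfrak h=(\operatorname{ad}x)^2(x^\perp)$, a $G_x$-stable ideal. Since $x^\perp\supseteq\ker(\operatorname{ad}x)^2$ and $x_-\notin x^\perp$, it complements $\Bbbk x$ in $(\operatorname{ad}x)^2\mathfrak g$. There are $84$ Jordan blocks, so that image has dimension between $80$ and $82$. A non-zero $\mathrm{Sp}_4$-stable ideal of $\mathfrak g_x/\Bbbk x$ has dimension $79$ or $83$, and (a) follows.

(b) By (a), $\mathfrak g_x\subseteq[x,\mathfrak g]=\mathfrak g_x^\perp$, so $\mathfrak g_x$ is totally isotropic. Also $h_x\in\mathfrak g_x^\perp$. Hence every $m$ with $[m,x]=2x$ has $(m,m)=20\neq0$. The same holds for every element of type II.

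(c) We may take $x=e+y$, with $\tau_x=\tau+\gamma^\vee$. Then $\partial_1,\partial_2\in V$, and $e=[\partial_1,t_1e]\in\mathfrak h$. So $e$ is a quartic killed by two constant vector fields, that is, $e=\eta_1^2\eta_2^2$ with linear $\eta_i$. The maximal torus of $\mathrm{Sp}_4$ lying in $F_e\times\Gamma_y$ fixes $e$, so the $\eta_i$ span a symplectic plane.

Finally, $y\equiv x$ modulo $\mathfrak h$, and $y$ is the bracket of two long root vectors in $\mathfrak g_x(1)$. So the $\mathrm{Sp}_4$-invariant commutator form on $\mathfrak g_x/(\mathfrak h+\Bbbk x)$ is non-zero. ∎

### 3.1 Comparing the two orbits

For the rest of this section and in Section 4, take $x=\partial_1+y$. The fourth fundamental coweight of $E_6$ has square $6$, is orthogonal to $\tau$, and has weights $(1,-1)$ on $(t_1,t_2)$. So the cocharacter $\tau'$ with weights $(-2,1)$ has square $18$, and $\tau_x=\tau'+\gamma^\vee$.

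Let $\epsilon_1$ have weights $(0,1)$, and let $\epsilon_2$ be the coroot of a short root of $\Gamma$ orthogonal to $\gamma$. They generate a maximal torus of $\mathrm{Sp}_4$. Name the root vectors of $\mathfrak s$ as in the following table of weights for $(\tau_x;\epsilon_1,\epsilon_2)$.

| $t_1$ | $t_2$ | $e$ | $\partial_2$ | $v_\pm$ | $v'_\pm=[y,v_\pm]$ | $u_\pm$ |
|---|---|---|---|---|---|---|
| $(-2;0,0)$ | $(1;1,0)$ | $(-1;1,0)$ | $(-1;-1,0)$ | $(-1;0,\pm1)$ | $(1;0,\pm1)$ | $(0;0,\pm2)$ |

The long roots of $\Gamma$ have weights $(\pm2;0,0)$ and $(\pm1;0,\pm3)$. Up to scalars we obtain

$$q_1=e,\qquad p_1=\partial_2,\qquad q_2=v_+-v'_+t_1,\qquad p_2=v_--v'_-t_1.$$

The Weyl group of $\mathrm{Sp}_4$ permutes these four lines, and "by symmetry" refers to this action. Put

$$S=\{z\in\mathfrak w_F:[z,\partial_2]=0,\ z(t_1)=0\},\qquad \mathfrak d=\hat{\mathfrak s}+\mathfrak s\otimes\mathcal O_1 .$$

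Then $[S,\mathfrak d]=0$. The space $S$ is $x$-stable, and its weights have the form $(-1-2i;\pm1,0)$ with $i\ge0$.

**Lemma 3.2.** *We have $\mathcal O_1q_2+\mathcal O_1u_+\subseteq R_{q_2}$ and $\mathcal O_1u_-\subseteq R_{p_2}$. Moreover $R+S\subseteq\mathfrak k_{q_2}\cap\mathfrak k_{p_2}$, and $S+\mathcal O_1\langle q_2,u_+,p_2\rangle\subseteq\mathfrak w'_{q_2}$.*

*Proof.* The map $(\operatorname{ad}x)^2$ embeds $\mathfrak g(\tau_x,\le-4)$ in $\mathfrak g_x$. So the weights $(-5;1,0)$ and $(-4;2,0)$ of $t_1^2e$ and $t_1^2t_2e$ have multiplicity one. By symmetry $t_1^2q_2,\,t_1^2u_+\in R_{q_2}$ and $t_1^2u_-\in R_{p_2}$. Now apply $\operatorname{ad}x$.

The spaces $R$, $S$ and $\mathcal O_1\langle q_2,u_+,p_2\rangle$ centralise $q_2$, and the first two centralise $p_2$. By symmetry, $\epsilon_1$ is trivial on $\mathfrak g_{q_2}/\mathfrak k_{q_2}$ and on $\mathfrak g_{p_2}/\mathfrak k_{p_2}$. The $(\epsilon_1,\epsilon_2)$-weights of $N_{\mathfrak g}(R_{q_2})/\mathfrak w'_{q_2}$ are $(0,0)$ and $(\pm3,0)$. Comparing weights gives the remaining inclusions. ∎

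**Lemma 3.3.** *Let $n\in\{7,8\}$, and let $z\in I$ be cube-zero with image $v\in\mathfrak s\otimes\mathcal O$. Suppose that $v(0)\ne0$ and that $(\operatorname{ad}z)^2\mathfrak w'$ generates a direct summand of the $\mathcal O$-module $I/R$. Then either $(\operatorname{ad}z)^2I$ is a non-zero space of small elements, or $n=8$ and the following hold.*

(a) *If $z$ has type I, it is $N_G(R)$-conjugate to $q_2$.*

(b) *If $z\in\mathfrak s\otimes\mathcal O_1$, it is conjugate to $q_2$ by an element of $N_G(R)$ fixing $\partial_2$.*

*Proof.* From $(\operatorname{ad}v)^3=0$ we get $\langle v,v\rangle=0$. So we may assume that $v(0)$ is a root vector of $\mathfrak s$, namely $v_+$ if $n=8$.

For a root vector $b\in\mathfrak s$ and $\phi\in\mathcal O$, apply (U1) to the coroot of $b$. The element $\exp(b\phi)$ acts on $\mathfrak w'$ as the truncated exponential. The $\Gamma$-conjugates of $b$ span $\mathfrak s$. So, degree by degree, we can remove from $v-v(0)$ all terms with coefficients in $[\mathfrak s,v(0)]$. Isotropy then kills the coefficient of the root vector opposite to $v(0)$. For $n=7$ this leaves $v=v(0)$, and for $n=8$ it leaves

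$$v=v_++v'_+f+u_-g\qquad(f,g\in\mathfrak m).$$

The given summand is generated by $v$ and the elements $\partial_i(f)[v,v'_+]+\partial_i(g)[v,u_-]$. The vectors $v$, $[v,v'_+]$, $[v,u_-]$ are independent at the origin. So if $f,g\in\mathfrak m^2$, then $f=g=0$. Whenever $v=v(0)$, the space $(\operatorname{ad}z)^2I=v\mathcal O$ has degree $2$ for a coroot of square $6$, and we have the first alternative.

Otherwise, use the $\mathrm{SL}_2\subset\Gamma$ fixing $v_+$ and a change of coordinates to get $f=-t_1$. By weights, only the trilinear term of Jacobson's formula for $v^{[3]}$ survives. It is

$$[v_+,[v'_+f,u_-g]]+[v'_+f,[v_+,u_-g]].$$

By (1) its $R$-component is a non-zero multiple of $df\wedge dg$. Hence $g\in\mathcal O_1$ and $v\in q_2+R_{p_2}$. By Lemma 2.1(b) and symmetry, $\exp R_{p_2}$ moves $v$ to $q_2$. It fixes $R$ and $\partial_2$ by Lemma 3.2.

In case (b) all coefficients used lie in $\mathcal O_1$, so no $R$-component arises. The change of coordinates can be taken to fix $t_2$, and then corrected by $\exp R$ to fix $\partial_2$. This proves (b).

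In case (a) we now have $z=q_2+\rho_1+\rho_2+\rho_3$, where $\rho_j\in R$ has $\epsilon_1$-degree $j$. The highest component of $z$ for $\epsilon_1+3\epsilon_2$ is $q_2+\rho_3$. By symmetry it is conjugate to $e+y'$, where $y'\in\mathfrak k$ has $\epsilon_2$-degree $3$. If $y'\neq0$, it is a long root element of $\hat{\mathfrak s}$ and $e+y'$ has type II. So $\rho_3=0$.

For $\phi\in t_2\mathcal O$, apply (U1) to $\epsilon_1-\epsilon_2$, whose weights on $\mathfrak g$ are those on $\mathfrak g_x$ and so are at most $4$. The element $\exp(p_2\phi)$ centralises $R$. By (1) it adds to $z$ a fixed non-zero multiple of $\partial_2(\phi)e$. This removes $\rho_1+\rho_2$. ∎

## 4 Three further counterexamples to Morozov's theorem

Let $n=8$, and put $\mu_1=-\tau_x$ and $\mu_2=\frac12(\epsilon_1+\epsilon_2-\tau_x)$. A Hamiltonian of degree $j$ in $p_1,p_2$ has $\mu_2$-degree $1-j$. For both $i$, the element $x$ has negative $\mu_i$-degree and $\mathfrak g_x(\mu_i,\ge2)=0$. The algebras $\mathfrak l_i=\mathfrak g_x(\mu_i,0)$ are $\mathfrak{sp}(4)$ and $W(2;\underline1)$.

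For $i=1,2$, let $K_i$ and $B_i$ be the largest $x$-stable subspaces of $\mathfrak g(\mu_i,\ge0)$ and $\mathfrak g(\mu_i,\geq1)$. Let $B_3=\langle x,\,q_1+q_2^{(3)}\rangle$. Put $M_i=N_{\mathfrak g}(B_i)$ for $i=1,2,3$.

**Lemma 4.1.** *The spaces $B_1$ and $B_2$ are abelian, with $S\subseteq B_1=\mathfrak c(S+V)$ and $B_2=\mathfrak c(R+R_{q_2})$.*

*Proof.* The $x$-stable space $[B_i,B_i]\subseteq\mathfrak g(\mu_i,\ge2)$ meets $\mathfrak g_x$ trivially, so it is zero. By weights, $S+V\subseteq B_1$ and $R+R_{q_2}\subseteq B_2$.

Each centraliser is thus a graded $x$-stable space containing $B_i$. It omits $x$, since $[x,t_1e]\neq0$. Its intersection with $\mathfrak g_x$ centralises $V$ in the first case, and $q_1,q_1^2,q_2,q_2^2$ in the second. That intersection therefore lies in $\mathfrak g_x(\mu_i,1)$. The lowest graded piece of the centraliser lies in $\mathfrak g_x$, so all its degrees are positive. ∎

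**Theorem 4.2.** *For $i=1,2$ the subalgebra $M_i$ is maximal in $\mathfrak g$, with radical $B_i$ and*
$$M_i/B_i\cong(\mathfrak l_i\otimes\mathcal O(1;1))\rtimes W(1;1).$$
*The dimensions of $B_1,B_2$ are $12,28$, and those of $M_1,M_2$ are $45,85$.*

*Proof.* In a homogeneous Jordan basis for $\operatorname{ad}x$, the spaces $K_i$ and $B_i$ are spanned by the chains ending in $\mathfrak g_x(\mu_i,\ge0)$ and $\mathfrak g_x(\mu_i,1)$. By Lemma 3.1(a), $\dim K_i=42,82$ and $\dim B_i=12,28$.

Clearly $K_i$ is a subalgebra with ideal $B_i$. Both are stable under $h_x$. They are stable under $x_-$ by the $\mathfrak{sl}(2)$ relations, since $x_-$ has positive degree. Put $L_i=K_i\oplus\langle x,h_x,x_-\rangle\subseteq M_i$.

Send $z\in K_i$ to $\sum_j((\operatorname{ad}x)^jz)_0\otimes t^{(j)}$, where the subscript denotes the component of $\mu_i$-degree $0$. This identifies $K_i/B_i$ with $\mathfrak l_i\otimes\mathcal O(1;1)$, on which $x$ acts as $d/dt$. So $L_i/B_i$ has the stated form. It remains to show that a subalgebra $L\supsetneq L_i$ equals $\mathfrak g$.

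Put $L_x=L\cap\mathfrak g_x$. We have $\dim L\le\sum_{j=0}^2\dim(L_x\cap(\operatorname{ad}x)^j\mathfrak g)$, with equality for $L_i$. Hence $L_x\supsetneq\Bbbk x+\mathfrak g_x(\mu_i,\ge0)$.

If $i=2$, applying $V$ gives a non-zero quadratic form in $p_1,p_2$ in $L_x$, so $\mathfrak{sp}(4)\subseteq L_x$. In both cases $L_x$ now contains $V$, $\mathfrak{sp}(4)$ and a non-zero element of $\tau_x$-degree $1$. There are no $\mathfrak{sp}(4)$-invariants in that degree, and the $16$-dimensional module $\mathfrak h(1)$ is irreducible. So $\mathfrak h(1)\subseteq L_x$.

Bracketing $q_1^2q_2$ successively with $q_2^2p_2$, $q_1p_1^2$, $q_2p_2^2$ and $p_1q_2p_2$ gives $q_1^2q_2^2p_1^2p_2$. Applying $\mathfrak{sp}(4)$ and $V$, we get $\mathfrak h\subseteq L_x$.

The ideal $(\operatorname{ad}x)^2L$ of $L_x$ contains $q_1$ and $x$, so it equals $\mathfrak h+\Bbbk x$. Thus $\dim L^\perp\le8$, and $\mathfrak h$ acts trivially on $L^\perp$. If the $x$-stable space $L^\perp$ were non-zero, it would therefore contain $x$. But $(x,x_-)\neq0$. So $L=\mathfrak g$. ∎

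**Theorem 4.3.** *The subalgebra $M_3$ is maximal in $\mathfrak g$ and has dimension $33$. Its radical is $B_3$, and $M_3/B_3$ has socle $H(2;(2,1))^{(2)}$.*

*Proof.* The element $a=q_1+q_2^{(3)}$ is a sum of commuting cube-zero elements. Its kernel on $\mathcal P$ is the Poisson algebra $\mathcal Q$ generated by $q_1$, $q_2$ and $\tilde p=p_2-q_2^{(2)}p_1$. This is $\mathcal O(2;(2,1))$, with $-q_1$ as the third divided power of $q_2$. So $\Sigma=\{\mathcal Q,\mathcal Q\}/\Bbbk\subseteq\mathfrak h$ is the $25$-dimensional simple algebra $H(2;(2,1))^{(2)}$.

Put $\mathfrak c=\mathfrak c(B_3)$. Its elements do not involve $p_2^{(3)}$, by Lemma 3.1(c). They do not involve $p_1^{(3)}$, because $a^2(p_1^2)\neq0$. Hence

$$\mathfrak c=\Bbbk x\oplus\mathcal Q/\Bbbk\oplus\langle p_1,q_1^{(3)},q_2^{(3)}\rangle .$$

It has dimension $30$, and $\Sigma=\mathfrak c^{(2)}$ is an ideal of $M_3$.

By symmetry $B_3$ is conjugate to $\langle\partial_1+y,\partial_2+y'\rangle$, where $y'$ is a long root vector of weight $(1;0,3)$. A diagonal $\mathrm{SL}_2\subset F\times\Gamma$ acts naturally on this plane. Since $a\notin[\mathfrak g_x,a]$, we get $M_3/\mathfrak c=\mathfrak{sl}(B_3)$. So $\dim M_3=33$.

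An element of $\mathfrak g_x$ centralising $\Sigma$ sends $q_1,q_2,\tilde p$ and their squares to constants. So it kills $\mathcal Q$ and acts as $\phi a$ for some $\phi\in\mathcal P$. It has divergence zero, so $\phi\in\mathcal Q$. Also $\{\Sigma,\phi\}=0$, so $\phi$ is constant. Thus $\mathfrak c(\Sigma)\cap\mathfrak g_x=B_3$.

The ideal $\mathfrak c(\Sigma)\cap M_3$ therefore cannot map onto $\mathfrak{sl}(B_3)$, so it equals $B_3$. Engel's theorem for $B_3$ acting on $\mathfrak c(\Sigma)/B_3$ gives $\mathfrak c(\Sigma)=B_3$. Hence $M_3=N_{\mathfrak g}(\Sigma)$ and $M_3/B_3\subseteq\operatorname{Der}\Sigma$.

Let $L\supsetneq M_3$ be a subalgebra. Filter $\mathfrak g$ by the kernels of $(\operatorname{ad}B_3)^{j+1}$. By the Leibniz rule, $\operatorname{gr}\mathfrak g$ embeds in the Lie algebra $\mathfrak c\otimes\mathcal O(2;\underline1)$, with $B_3$ acting by partial derivatives. In particular, the composition factors of $\mathfrak g$ as a $\Sigma$-module are adjoint or trivial.

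As $L$ does not normalise the perfect algebra $\Sigma$, the module $L/\mathfrak c$ has an adjoint factor. So $\operatorname{gr}L\supseteq\Sigma\otimes\phi$ for a non-constant homogeneous $\phi$. Differentiating, applying $\mathfrak{sl}(B_3)$ and taking brackets gives $\operatorname{gr}L\supseteq\Sigma\otimes\mathcal O(2;\underline1)$.

Then $\dim L^\perp\le23$, so $L^\perp\subseteq\mathfrak c(\Sigma)=B_3$. As $B_3$ is irreducible for $M_3$ and is not $L$-stable, $L^\perp=0$. ∎

The copy of $\mathfrak{sl}(2)$ among the outer derivations of $\Sigma$ was found, without reference to $E_8$, in [BMP].

## 5 Families of subspaces

From now on $M$ is a maximal subalgebra of $\mathfrak g$ that is not parabolic and has $\operatorname{nil}(M)\ne0$. Let $Z$ be the centre of $\operatorname{nil}(M)$, so that $M=N_{\mathfrak g}(Z)$.

Every $z\in Z$ is cube-zero. Indeed $z^{[3]}$ centralises $M$. If it were non-zero, then $M\subseteq\mathfrak g_{z'}\subsetneq N_{\mathfrak g}(\Bbbk z')\subsetneq\mathfrak g$ for some cube-zero $z'\ne0$.

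Let $\mathbf M\subset G$ be the subgroup scheme of height one with Lie algebra $M$. A *parameter variety* is an irreducible, locally closed, $\mathbf M$-stable subvariety $T$ of some $Z^m$. Its projections to $Z$ are its *coordinates*. A *family* is an $\mathbf M$-stable subbundle of $T\times\mathfrak g$, or of another $\mathbf M$-equivariant bundle on $T$.

Open subsets of $T$ are $\mathbf M$-stable, so we shrink $T$ freely and work at a general point. Sums, intersections, brackets and centralisers of families are then families. The span of the fibres of a family in $\mathfrak g$ is $M$-stable. The total space of a family in $Z$ is again a parameter variety. Passing to it is called *adjoining a generic element*.

**Lemma 5.1.** *Let $W\neq0$ be a family of subspaces consisting of nilpotent elements. Then $W\cap Z\ne0$, and its generic element is not small.*

*Proof.* The subalgebra $\mathfrak c(Z)$ of $M$ acts trivially on $T$, so it normalises each fibre of $W$. It contains both $\operatorname{nil}(M)$ and $C=\mathfrak c(\operatorname{nil}(M))$. By Engel's theorem $W\cap C\ne0$.

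The fibres of $W\cap C$ are nil ideals of $C$. Their span is thus a nil ideal of $M$ inside $C$, and so lies in $Z$. If the generic element were small, Proposition 1.2 would make $M$ parabolic. ∎

The centralisers of types I and II are not smooth, so the next statement needs proof.

**Lemma 5.2.** *If a coordinate $z$ has type I, then $R_z$, $I_z$, $\mathfrak k_z$ and $\mathfrak w'_z$ are families, and $\mathcal O_z$ is an equivariant bundle of algebras. The same holds for $\mathfrak h$ and $\mathcal P$ in type II. The actions of these objects on one another are equivariant.*

*Proof.* By restriction we may take $n=8$. Let $\mathbf G_z$ be the scheme-theoretic stabiliser, and $U^-$ the unipotent radical opposite to $P(z)$. By [CGP, Proposition 2.1.8] and §1.2, $\mathbf G_z=\mathbf U\cdot G_z$, where $\mathbf U=\mathbf G_z\cap U^-$ is infinitesimal with Lie algebra $\mathfrak g_z(-1)$.

The graded algebra $\Bbbk[\mathbf U]$ is generated in degree $1$. The equation $uz=z$ gives it defining relations of degree at most $7$. By [Wat, §14.4] it is a truncated polynomial algebra whose exponents are powers of $3$, so they all equal $3$. Thus $\mathbf U$ has height one.

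Consequently, subspaces and maps compatible with $G_z$ and $\mathfrak g_z$ are compatible with $\mathbf G_z$. Also $\Bbbk[\mathbf G_z/G_z]$ is the restricted module coinduced from the trivial $\mathfrak g_z(\ge0)$-module, namely $\mathcal O_z$ or $\mathcal P$. All our objects therefore define $G$-equivariant bundles on the orbit $G/\mathbf G_z$, which we pull back to $T$. ∎

**Lemma 5.3.** *If $z$ is a coordinate of type I, then every family of ideals of $\mathcal O_z$ is $0$ or $\mathcal O_z$. Hence a family of submodules of a free $\mathcal O_z$-module consists of direct summands.*

*Proof.* Let $J$ be proper and non-zero. Replacing $J$ by $J^2$ if necessary, we have $0\ne J\subseteq\mathfrak m^2$. Then $(J\operatorname{Der}\mathcal O_z)\cdot z$ is a non-zero family inside $R_z(\ge3)$. It consists of small elements, contrary to Lemma 5.1. For the second claim, apply the first to the Fitting ideals of the quotient. ∎

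## 6 Finishing the classification

Let $z$ be a coordinate of type I. The span $A$ of its values is an ideal of $M$. Call $\dim A/(A\cap\mathfrak p(z))$ the *rank* of $z$. By Lemma 5.3, the image of $A$ generates a direct summand of $\operatorname{Der}\mathcal O_z$ of this rank.

**Proposition 6.1.** *If some coordinate $z$ of type I has rank $0$, then $M$ is conjugate to $\mathfrak w$, or $n=8$ and $M$ is conjugate to $M_2$.*

*Proof.* If $R_z$ is constant, then $M=N_{\mathfrak g}(R_z)$ is conjugate to $\mathfrak w$. Otherwise work on $T\times T$, with two copies $z,z'$ of the coordinate.

By Lemma 2.1(a) the family $R_z\cap R_{z'}$ consists of small elements, so it is zero. Rank zero gives $A\subseteq\mathfrak k_z$, so $R_z\subseteq\mathfrak c(A)\subseteq\mathfrak g_{z'}$. Hence $R_z$ and $R_{z'}$ normalise each other, and so commute. The span $\mathcal R$ of all the $R_z$ is therefore abelian.

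For $n=6$, the algebra $\mathfrak k_z=R_z\oplus R_{z'}\oplus\mathfrak z(\mathfrak g)$ would be abelian, contrary to (1). For $n\ge7$ we have $\dim\mathfrak k_z/I_z\le7$, so $R_{z'}\cap I_z\ne0$. Adjoin a generic element $w$ of its intersection with $Z$. Then $w$ has type I and $R_w=R_{z'}$.

Lemma 5.3 gives the hypotheses of Lemma 3.3 for $w\in I_z$, and Lemma 5.1 excludes the first alternative. So $n=8$, and we may assume $(R_z,R_{z'})=(R,R_{q_2})$. By Lemma 4.1, $R+R_{q_2}\subseteq\mathcal R\subseteq B_2$. Thus $B_2=\mathfrak c(\mathcal R)$ is $M$-stable. ∎

**Proposition 6.2.** *Suppose coordinates of type I exist and all have positive rank. Then $n=8$ and $M$ is conjugate to $M_1$.*

*Proof.* Let $v$ be any coordinate of type I, with span $A'$. A second general value of $v$ lies outside $\mathfrak p(v)$, so $A'\subseteq\mathfrak w'_v$ by Lemma 2.1(d). Lemma 2.1(c) now gives:

$(\ast)$ *if $A\subseteq Z\cap\mathfrak w'_v$ is an ideal of $M$, then the generic element of $A+A'$ has type I.*

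In particular, there are ideals $A\subseteq Z$ of $M$ whose generic element $z$ has type I. Choose one of largest dimension. Then $A\subseteq\mathfrak w'_z$, and $z$ has rank $1$ or $2$.

*Rank two.* Adjoin generic $a,b\in A$. By Lemma 2.1(c) we may assume $R_z=R$, $a\in\partial_1+R$ and $b\in\partial_2+R$. Then $\mathfrak c(z,a,b)=\langle z,a,b\rangle\oplus\hat{\mathfrak s}$.

For $n\ge7$, the derived algebra of this centraliser is $\hat{\mathfrak s}$, so $A\cap\hat{\mathfrak s}$ is a family. Its elements are small, since stabilisers of types I and II contain no $F_4$. So it is zero, as it plainly is for $n=6$. Thus $A=\langle z,a,b\rangle\subset\mathfrak f$.

If $n\ge7$, then $M=N_{\mathfrak g}(\hat{\mathfrak s})\supseteq\mathfrak f$, contrary to the simplicity of $\mathfrak f$. If $n=6$, then $h_0t_2$ normalises $A+\Bbbk h_0$ and so lies in $M$. But $[b,h_0t_2]=h_0$ is not nilpotent. So rank two does not occur.

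*Rank one.* Adjoin a generic $a\in A$. We may assume $R_z=R$ and $a=\partial_2$, so $z=\phi e$ for a unit $\phi\in\mathcal O_1$. Consider the family

$$\mathfrak c_0=\mathfrak c\big(\Bbbk a+(R_z\cap\mathfrak g_a)\big)=S\oplus\mathfrak d .$$

It contains $A$, whose image in $\operatorname{Der}\mathcal O$ lies in $\mathcal O\partial_2$. As $S$ is abelian, $\mathfrak c_0=\mathfrak c(S)$.

An element of $\mathfrak c(z,a)$ acts on $\mathcal O_1e$ as a multiple of $\psi e\mapsto\partial_1(\psi/\phi)e$, a map of rank two. The kernel of this action is $\mathfrak c_0$. So $\mathfrak c_1=\mathfrak c(A)\cap\mathfrak c_0$ has codimension at most one in $\mathfrak c(A)$. If $\mathfrak c_1$ is abelian, it is either $\mathfrak c(A)$ or the only abelian hyperplane in $\mathfrak c(A)$. In that case it is a constant family, and hence $M$-stable.

If $n=6$, then $\mathfrak c_1=\mathfrak c_0$ is abelian, and $h_0t_2$ normalises it by (1). This gives the same contradiction as before.

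So $n\ge7$. Then $S$ is the centre of $\mathfrak c_0$ and $\mathfrak d$ is its derived algebra. The projection $A''\subseteq\mathfrak s\otimes\mathcal O_1$ of $A$ to $\mathfrak d$ is therefore a family, and it consists of nilpotent elements.

Suppose $A''=0$. Then $\mathfrak d=\mathfrak c(A)^{(2)}$ is $M$-stable. A lift $m\in\mathfrak w_F$ of $t_2^2\partial_2$ centralises $\mathfrak d$, so $m\in M$. But $[a,[a,m]]\ne0$, although $A$ is an abelian ideal.

Hence $A''\ne0$. Adjoin a generic $v\in A''\cap Z$. By Lemmas 5.1, 5.3 and 3.3(b), $n=8$ and we may assume $v=q_2$. The centraliser of $q_2$ in $\mathfrak s\otimes\mathcal O_1$ is $\mathcal O_1\langle q_2,u_+,p_2\rangle$, so $A\subseteq\mathfrak w'_v$ by Lemma 3.2. By $(\ast)$ and the choice of $A$, all values of $v$ lie in $A$. As $v$ has positive rank, $A\not\subseteq\mathfrak p(q_2)$.

The spaces $S$ and $\mathcal O_1\langle q_2,u_+\rangle$ lie in $\mathfrak p(q_2)$ by Lemma 3.2. So does $t_1\mathcal O_1p_2$ by Lemma 1.1(c), since its elements have $\tau_x$-degree at most $-3$ and are small. Therefore $\mathcal O_1A''$ contains an element $w=p_2+\psi u_+$ with $\psi\in\mathcal O_1$.

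This element lies in $p_2+R_{q_2}$, and it is cube-zero because $(\operatorname{ad}p_2)^2u_+=0$. As $\mathfrak c_0$ acts $\mathcal O_1$-linearly on $\mathfrak s\otimes\mathcal O_1$, the algebra $\mathfrak c_1$ centralises $S$, $q_2$ and $w$. Conjugating by $\exp R_{q_2}$, which fixes $S$ and $q_2$, we may assume $w=p_2$.

Now $A\subseteq\mathfrak c_1\subseteq\mathfrak c(S+V)=B_1$. Since $B_1$ is abelian and contains $S$, we get $\mathfrak c_1=B_1$. So $B_1$ is $M$-stable. ∎

**Proposition 6.3.** *If no parameter variety has a coordinate of type I, then $n=8$ and $M$ is conjugate to $M_0$ or $M_3$.*

*Proof.* By Lemma 5.1, every non-zero family $W$ of nilpotent elements meets $Z$, and the generic element of $W\cap Z$ has type II. In particular $n=8$. Work over $Z$, with generic element $x$.

*Step 1: $\mathcal P$ has no family of proper non-zero ideals.* Suppose $J$ is one of largest dimension. The Fitting ideals of $\Omega^1_{\mathcal P/J}$ are then trivial, so this module is free. As in Harper's theorem [Har], the relations among a minimal set of generators of $\mathcal P/J$ are stable under partial derivatives, so they are generated by the cubes. Thus $J=(\eta_1,\dots,\eta_m)$, where the $\eta_i$ are part of a coordinate system.

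If $m\ge3$, then $J^5\cap\mathcal P'$ is a non-zero family of small elements. If $m=2$, then $J^4\cap\mathcal P'$ is non-zero and lies in $\mathfrak g_x(\ge2)$. Its components of degree $2$ lie in the closure of $\Bbbk\,\mathrm{Sp}_4\cdot q_1^2p_1^2$. By Lemma 3.1(c) it has no element of type II. Both cases are impossible.

If $J=(\eta)$, take $W=\{J^2,J\}$. Its elements are nilpotent, and

$$\{\eta^2f,\eta g\}=-\eta^2\{\eta,fg\}.$$

By the choice of $J$, the annihilator of $W\cap Z$ in $\mathcal P$ is $J$. So its generic element is $z=\eta^2f$, where $f=\{\eta,g\}$ is a unit. Then $z=\{z,-\eta g/f\}$. Subtracting a multiple of the top monomial puts $\eta g/f$ in $\mathcal P'$ without changing the bracket. This contradicts Lemma 3.1(b).

*Step 2: a family $W\subseteq\mathfrak h$ of nilpotent elements is zero.* Otherwise, by Step 1, the vector field $D$ of a generic $f\in W\cap Z$ does not vanish at the origin. As $D^3=0$, the algebra $\mathcal P$ is free over $\Bbbk[D]/(D^3)$. So $f\in\ker D=D^2\mathcal P\subseteq D\mathcal P'$, again contrary to Lemma 3.1(b).

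In particular, let $\mathcal P^Z$ be the algebra of invariants. Vector fields in $\mathcal P^ZZ$ have cube zero, so

$$\text{no non-zero element of }\mathfrak h\text{ has its vector field in }\mathcal P^ZZ. \tag{2}$$

*Step 3: $\dim Z\le2$.* For $a\in Z$, let $\ell(a)\in V$ be its component of degree $-1$. Let $\kappa(a)$ be its class modulo $\mathfrak h+\Bbbk x$. We regard $\kappa(a)$ as an element of $V$ through the semilinear identification $q_i^{(3)}\mapsto q_i$, $p_i^{(3)}\mapsto p_i$. By Step 2, $\ker\kappa=\Bbbk x$. By Lemma 3.1(c), $\kappa(Z)$ is isotropic. So $\dim Z\le3$.

If $\ell(a)\ne0$, conjugate so that $\ell(a)=q_1$ and $a$ has no component of degree $0$. The component of degree $-1$ of $a^{[3]}=0$ shows that $p_1^{(3)}$ does not occur in $a$. So $\omega(\ell(a),\kappa(a))=0$ for all $a\in Z$. The cube of this identity has the form $\sum c_{ij}a_i^3a_j=0$ in linear coordinates on $Z$. Hence $\ell(Z)\perp\kappa(Z)$.

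By Step 1, $\mathcal PZ$ is a direct summand of $\operatorname{Der}\mathcal P$ of rank $r=\dim\ell(Z)$. Suppose $\dim Z=3$. Then $0\neq\ell(Z)\subseteq\kappa(Z)$, and $\mathcal P^Z\subseteq\mathcal P'$ as in Step 2. The functions $\omega(a,b)$ with $a,b\in Z$ are constant, hence zero.

If $r=2$, then $\mathcal PZ$ is Lagrangian, and any non-constant element of $\mathcal P^Z$ contradicts (2). If $r=1$, then $Z=\langle x,a,b\rangle$, where $\ell(a)\neq0$ and $b$ acts as $\phi a$ for a non-constant $\phi\in\mathcal P^Z$. Both fields are symplectic, so $d\phi\wedge\iota_a\omega=0$. Then $\phi$ contradicts (2).

*Step 4: the normal form.* If $Z=\Bbbk x$, then $M=M_0$. Otherwise $Z=\langle x,a\rangle$, with $\ell(a)$ and $\kappa(a)$ non-zero and orthogonal. Using $\mathrm{Sp}_4$ we may assume $a\equiv a^0+f$ modulo $\Bbbk x$. Here $f\in\mathfrak h(\ge0)$, and $a^0$ is $q_1+q_2^{(3)}$ or $q_1+cq_1^{(3)}$.

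Let $f_j$ be the lowest component of $f$. If $j=0$, then $f_j\in[q_1,\mathfrak g_x(1)]$. If $j\ge1$, then $a^{[3]}=0$ gives $\partial^2f_j/\partial p_1^2=0$, so $f_j\in[q_1,\mathfrak h(j+1)]$ for $j\le4$. In these cases (U2) removes $f_j$ without changing $\ell(a)$ or $\kappa(a)$.

If $j=5$, then $f_j$ is a multiple of $q_1^2q_2^2p_1p_2^2$. By (U1) and weights, $\exp(sx)$ fixes $\mathfrak g_x(\ge0)$ and adds to $q_1$ the product of $s^3$ with a fixed multiple of this monomial. The multiple is non-zero, because $x\notin\mathfrak p(q_1)$. So we may assume $a=a^0$.

If $a=q_1+cq_1^{(3)}$, then $q_1$ contradicts (2). Hence $Z=B_3$ and $M=M_3$. ∎

**Proof of Theorem 1.** Propositions 6.1–6.3 cover all cases. The listed subalgebras are maximal by [Pur] and Theorems 4.2 and 4.3, and each normalises a non-zero abelian space of nilpotent elements. The two dimensions in the table distinguish them.

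Distinct roots have distinct non-zero differentials. So the subalgebras containing the Lie algebra of a maximal torus correspond to closed sets of roots. In particular, the maximal parabolic subalgebras are maximal. ∎

**Proof of Theorem 2.** Let $n\geq7$, and let $M$ be maximal with $\operatorname{rad}M\ne0=\operatorname{nil}(M)$. As in [Pre], a non-zero abelian ideal contains an element that is not nilpotent. A high $[3]$-power $s$ of that element is non-zero, semisimple and centralises $M$. Since $\mathfrak g$ is simple, $M=\mathfrak g_s$.

The roots of $M$ form a maximal closed subsystem of full rank, whose lattice has index divisible by $3$ in the root lattice. By the Borel–de Siebenthal theorem, its type is $A_2+A_5$ in $E_7$, and $A_8$ or $A_2+E_6$ in $E_8$. Each type gives one class of maximal subalgebras with non-zero centre. The totals are $7+1+1=9$ and $8+2+5=15$. ∎
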